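\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathbf{co}\text{-}\mathbf{NP}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Chip-firing reachability by one burning test]{Chip-firing reachability on Eulerian digraphs by one burning test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hujter, Kiss and T\'othm\'er\'esz that chip-firing reachability on Eulerian digraphs, with multiple edges allowed, is decidable in strongly polynomial time.
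We show that a distribution $y$ is reachable from $x$ exactly when a reduced firing vector leads from $x$ to $y$ and $y$ passes Dhar's burning test on the support of this vector.
The proof uses no earlier result on chip-firing, not even the Abelian property.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In the chip-firing game of Bj\"orner, Lov\'asz and Shor \cite{BLS91,BL92}, chips are placed on the vertices of a digraph, and a vertex that has enough of them may fire, sending one along each of its outgoing edges.
The reachability problem asks whether a sequence of such moves leads from a given distribution $x$ to a given distribution $y$.
Bj\"orner and Lov\'asz \cite{BL92} solved it in polynomial time on simple Eulerian digraphs.
Hujter, Kiss and T\'othm\'er\'esz \cite{HKT} proved that there is a strongly polynomial algorithm for all Eulerian digraphs, with edge multiplicities written in binary.
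Their proof rearranges a legal game into an ascending chain of vertex sets, and then examines one intermediate distribution for each distinct set of the chain.

In this paper, we prove the same theorem without rearranging any game and without computing any intermediate distribution.
Linear algebra tells us which vertices have to fire.
Our main observation is that $y$ is reachable if and only if every nonempty set $A$ of these vertices has a member that holds, in $y$, at least as many chips as it has incoming edges from $A$.
For necessity, we look at the vertex of $A$ that stops firing first.
For sufficiency, we take $A$ to be the set of vertices with the most firings left, and find in it a vertex that can fire.
A single greedy procedure checks the condition for all sets $A$.

The tools are classical.
Forbidden sets and the burning test were introduced by Dhar \cite{Dhar} to recognize recurrent sandpiles; for Eulerian digraphs see \cite[Section 4]{Holroyd08}.
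The argument with last firings appears in \cite{BLS91,BL92}; see also \cite[Section 3]{KT}.
Looking at the set where a firing vector is extremal is a standard step in the theory of reduced divisors \cite{BN}, and the chain in \cite{HKT} consists of the level sets of this vector.
Criteria of a similar shape, a linear condition together with a combinatorial condition on the target, were proved for rotor-routing by T\'othm\'er\'esz \cite{T22} and for a class of free-choice Petri nets by Desel and Esparza \cite{DE}.
What we add is the criterion for chip-firing with an arbitrary target (Lemma \ref{l:criterion}), which we have not seen stated before, and its direct proof.

The whole argument is in Sections \ref{s:necessary} and \ref{s:Euler}.
Section \ref{s:general} shows that the criterion needs the Eulerian assumption, and Section \ref{s:open} recalls a related problem.

\section{Preliminaries}
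\label{s:prelim}

\subsection{Digraphs}

As in \cite{HKT}, digraphs are weakly connected and loopless, and parallel edges are allowed.
Let $G$ be a digraph with vertex set $V$.
We write $d(u,v)$ for the number of edges from $u$ to $v$, and $d^+(v)$ for the out-degree of $v$.
For $A\subseteq V$, let
\[
d(A,v)=\sum_{u\in A}d(u,v).
\]
Thus $G$ is \emph{Eulerian} if $d^+(v)=d(V,v)$ for all $v$.
In this case $G$ is strongly connected.

We write $\mathbf{1}$ for the all-ones vector, $\mathbf{1}_v$ for the unit vector of $v$, and $\mathbb{Z}_+^V$ for the set of nonnegative integer vectors.
The \emph{support} of $f\in\mathbb{Z}_+^V$ is $\supp f=\{v\in V: f(v)>0\}$.
The \emph{Laplacian} $L$ is the matrix defined by $(Lf)(v)=\sum_u d(u,v)f(u)-d^+(v)f(v)$.
For an Eulerian digraph this reads
\begin{equation}
\label{e:L}
(Lf)(v)=\sum_{u\in V} d(u,v)\bigl(f(u)-f(v)\bigr).
\end{equation}

Algorithms receive $G$ as the matrix of the numbers $d(u,v)$.
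An algorithm is \emph{strongly polynomial} if it uses polynomial space and its number of arithmetic operations and comparisons is polynomial in the number of integers in the input.
As in \cite{HKT}, checking whether a quotient is an integer counts as part of a division (see Remark \ref{r:division}).
The only theorem that we use without proof concerns Gaussian elimination.

\begin{thm}[Edmonds \cite{Edmonds}; see {\cite[Section 1.4]{GLS}}]
\label{t:Gauss}
Given a system of linear equations with integer coefficients, one can find a rational solution, or conclude that there is none, in strongly polynomial time.
\end{thm}

\subsection{Chip-firing}

A \emph{distribution} is a vector $x\in\mathbb{Z}_+^V$, whose entries count the chips on the vertices.
\emph{Firing} $v$ replaces $x$ by $x+L\mathbf{1}_v$, and it is \emph{legal} if $x(v)\geq d^+(v)$.
A \emph{legal game} is a finite, possibly empty, sequence of legal firings.
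Its \emph{firing vector} $g$ records how many times each vertex fires, so a game that starts at $x$ ends at $x+Lg$.

\subsection{The reachability problem}

We write $x\leadsto y$ if some legal game starts at $x$ and ends at $y$.
The difficulty in deciding this is that every such game may be exponentially long.

For comparison, we recall how \cite{HKT} overcomes this.
The starting point is a pair of lemmas of Bj\"orner and Lov\'asz: the Abelian property of games with a bounded number of firings \cite[Lemma 1.4]{BL92}, and the possibility of deleting a period vector from a legal game \cite[Lemma 4.3]{BL92}.
From these, an induction shows that $y$, if reachable, can be reached by firing sets $S_1\subseteq\dots\subseteq S_t$ one after another.
A monotonicity argument then reduces the problem to testing the last occurrence of each distinct set, which takes up to $|V|-1$ greedy tests.
None of these steps is needed below.
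According to \cite{T22}, the result was later extended in T\'othm\'er\'esz's thesis to all classes of digraphs with polynomial period length; we do not treat this extension.

\subsection{A necessary condition}
\label{s:necessary}

Let $x$ and $y$ be distributions on an Eulerian digraph.
We call $f\in\mathbb{Z}_+^V$ a \emph{reduced vector from $x$ to $y$} if $y=x+Lf$ and $\min f=0$.
The following piece of linear algebra is also the first step in \cite{HKT}.

\begin{prop}
\label{p:reduced}
There is at most one reduced vector $f$ from $x$ to $y$.
If some $g\in\mathbb{Z}_+^V$ satisfies $y=x+Lg$, then $f$ exists and $f\leq g$.
In strongly polynomial time, one can compute $f$ or conclude that it does not exist.
\end{prop}

\begin{proof}
By \eqref{e:L}, constant vectors lie in the kernel of $L$.
Conversely, if $Lh=\mathbf{0}$ and $h$ attains its maximum at $v$, then by \eqref{e:L} it also does so at all in-neighbors of $v$; by strong connectivity, $h$ is constant.
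Hence the solutions of $Lg=y-x$ differ by constant vectors, and any integer solution $g$ gives the unique reduced vector $f=g-(\min g)\mathbf{1}$.
This proves the first two claims.

Fix a vertex $r$, and apply Theorem \ref{t:Gauss} to the system $Lg=y-x$, $g(r)=0$, which has at most one solution.
If $f$ exists, this solution is the integer vector $f-f(r)\mathbf{1}$.
So if we find an integer solution $g$, we return $g-(\min g)\mathbf{1}$, and otherwise $f$ does not exist.
\end{proof}

\section{A polynomial algorithm for Eulerian digraphs}
\label{s:Euler}

The algorithm rests on one lemma, which says that the only further obstruction to reachability is a set of vertices that all have to fire, but hold too few chips at the end.

\begin{defn}
A nonempty set $A\subseteq V$ is \emph{forbidden} for the distribution $y$ if $y(v)<d(A,v)$ for every $v\in A$.
\end{defn}

\begin{lemma}
\label{l:criterion}
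Let $x$ and $y$ be distributions on an Eulerian digraph.
Then $x\leadsto y$ if and only if the reduced vector $f$ from $x$ to $y$ exists and no subset of $\supp f$ is forbidden for $y$.
\end{lemma}

\begin{proof}
Take a legal game from $x$ to $y$.
By Proposition \ref{p:reduced}, $f$ exists and every vertex of $\supp f$ fires in this game.
Given a nonempty set $A\subseteq\supp f$, let $v$ be the vertex of $A$ whose last firing comes first.
After that firing, $v$ has a nonnegative number of chips and never loses a chip again, while every other vertex of $A$ fires at least once more.
Hence $y(v)\geq d(A,v)$, and $A$ is not forbidden.

We prove the converse by induction on $\sum_u f(u)$.
If $f=\mathbf{0}$, then $x=y$.
Otherwise, let $A\subseteq\supp f$ be the set where $f$ attains its maximum.
Since $A$ is not forbidden, some $v\in A$ has $y(v)\geq d(A,v)$.
The difference $f(v)-f(u)$ is $0$ for $u\in A$ and at least $1$ for $u\notin A$, so \eqref{e:L} gives
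\[
x(v)=y(v)+\sum_{u\in V}d(u,v)\bigl(f(v)-f(u)\bigr)\geq d(A,v)+d(V\setminus A,v)=d^+(v).
\]
Thus we may fire $v$.
The reduced vector from $x+L\mathbf{1}_v$ to $y$ is $f-\mathbf{1}_v$, and its support is contained in $\supp f$.
By induction, $x+L\mathbf{1}_v\leadsto y$, and so $x\leadsto y$.
\end{proof}

\begin{thm}[Hujter, Kiss and T\'othm\'er\'esz \cite{HKT}]
\label{t:main}
Given an Eulerian digraph, possibly with multiple edges, and distributions $x$ and $y$ on it, one can decide in strongly polynomial time whether $x\leadsto y$.
\end{thm}

\begin{proof}
The algorithm is as follows; its second step is Dhar's burning test.
\begin{enumerate}
\item Compute the reduced vector $f$ from $x$ to $y$ by Proposition \ref{p:reduced}. If it does not exist, answer $x\not\leadsto y$.
\item Set $B=\supp f$. While some $v\in B$ satisfies $y(v)\geq d(B,v)$, delete such a vertex from $B$.
\item Answer $x\leadsto y$ if $B$ is empty, and $x\not\leadsto y$ otherwise.
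\end{enumerate}
If the final set $B$ is nonempty, then it is a forbidden subset of $\supp f$.
Conversely, if $A\subseteq\supp f$ is forbidden, then no vertex of $A$ is ever deleted: as long as $A\subseteq B$, each $v\in A$ has $y(v)<d(A,v)\leq d(B,v)$.
So the answer is correct by Lemma \ref{l:criterion}.

Step (1) is strongly polynomial.
In Step (2) we store the numbers $d(B,v)$, which never exceed the in-degrees, and update them after each of the at most $|V|$ deletions.
This takes $O(|V|^2)$ operations in total.
\end{proof}

\begin{remark}
The ascending chain of \cite{HKT} comes out as a by-product.
Suppose that $x\leadsto y$.
In the induction of Lemma \ref{l:criterion}, we may always choose $v$ to be the vertex of $A$ that Step (2) deleted first, since at that moment $y(v)\geq d(B,v)\geq d(A,v)$.
The resulting game fires the sets $\{u: f(u)\geq j\}$ for $j=\max f,\dots,2,1$, each of them in the order of deletion.
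\end{remark}

\begin{remark}
\label{r:division}
Every algorithm for this problem has to decide divisibility, as Step (1) does.
Indeed, on two vertices joined by $m$ edges in each direction, $(a,0)\leadsto(0,a)$ holds exactly when $m$ divides $a$.
\end{remark}

\section{General digraphs}
\label{s:general}

On general digraphs, reachability is in \coNP{} \cite{HKT}, but it has no polynomial algorithm unless $\NP=\coNP$, even in the strongly connected case \cite{T22}.
The argument with last firings is valid on every digraph: the vertices fired in a legal game never include a set that is forbidden for the final distribution.
It is the other direction of Lemma \ref{l:criterion} that fails.

\begin{exmp}
Let $V=\{a,b,c\}$, with $d(a,b)=d(a,c)=d(c,a)=1$, $d(b,a)=3$ and no other edges.
This digraph is strongly connected, and its out-degrees are $(2,3,1)$.
For
\[
x=(1,2,0),\qquad y=(0,1,2),\qquad f=(2,1,0)
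\]
we have $y=x+Lf$ and $\min f=0$.
No subset of $\supp f=\{a,b\}$ is forbidden for $y$, because a singleton is never forbidden and $y(b)=1=d(\{a,b\},b)$.
Yet $x\not\leadsto y$, since no vertex can fire in $x$.
\end{exmp}

\section{Open questions and related problems}
\label{s:open}

Lemma \ref{l:criterion} relies on the final distribution being given.
This is not the case in the \emph{halting problem}, which asks whether legal firings from $x$ must eventually stop.
That problem is \NP-complete on general digraphs \cite{FL}, and even on simple ones \cite{BDJO}, while on Eulerian digraphs it lies in $\NP\cap\coNP$ \cite{HKT}.
We do not know the answer to the following question from \cite{HKT}.

\begin{prob}
Can halting be decided in polynomial time on Eulerian digraphs whose edge multiplicities are written in binary?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BN}
M.~Baker and S.~Norine,
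\emph{Riemann--Roch and Abel--Jacobi theory on a finite graph},
Adv. Math. \textbf{215} (2007), 766--788.

\bibitem{BDJO}
E.~Best, R.~Devillers, P.~Jan\v{c}ar and M.~O\v{s}\v{t}\'adal,
\emph{Complexity of liveness in ring Petri nets and of halting in chip-firing on simple digraphs},
arXiv:2610.23523 (2026).

\bibitem{BL92}
A.~Bj\"orner and L.~Lov\'asz,
\emph{Chip-firing games on directed graphs},
J. Algebraic Combin. \textbf{1} (1992), 305--328.

\bibitem{BLS91}
A.~Bj\"orner, L.~Lov\'asz and P.~W. Shor,
\emph{Chip-firing games on graphs},
European J. Combin. \textbf{12} (1991), 283--291.

\bibitem{DE}
J.~Desel and J.~Esparza,
\emph{Reachability in cyclic extended free-choice systems},
Theoret. Comput. Sci. \textbf{114} (1993), 93--118.

\bibitem{Dhar}
D.~Dhar,
\emph{Self-organized critical state of sandpile automaton models},
Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem{Edmonds}
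J.~Edmonds,
\emph{Systems of distinct representatives and linear algebra},
J. Res. Nat. Bur. Standards Sect. B \textbf{71B} (1967), 241--245.

\bibitem{FL}
M.~Farrell and L.~Levine,
\emph{CoEulerian graphs},
Proc. Amer. Math. Soc. \textbf{144} (2016), 2847--2860.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver,
\emph{Geometric Algorithms and Combinatorial Optimization},
Springer, 1988.

\bibitem{Holroyd08}
A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp and D.~B. Wilson,
\emph{Chip-firing and rotor-routing on directed graphs},
in: In and Out of Equilibrium 2, Progr. Probab. \textbf{60}, Birkh\"auser, 2008, 331--364.

\bibitem{HKT}
B.~Hujter, V.~Kiss and L.~T\'othm\'er\'esz,
\emph{On the complexity of the chip-firing reachability problem},
Proc. Amer. Math. Soc. \textbf{145} (2017), 3343--3356; arXiv:1507.03209.

\bibitem{KT}
V.~Kiss and L.~T\'othm\'er\'esz,
\emph{Chip-firing games on Eulerian digraphs and NP-hardness of computing the rank of a divisor on a graph},
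Discrete Appl. Math. \textbf{193} (2015), 48--56; arXiv:1407.6958.

\bibitem{T22}
L.~T\'othm\'er\'esz,
\emph{Rotor-routing reachability is easy, chip-firing reachability is hard},
European J. Combin. \textbf{101} (2022), 103466; arXiv:2102.11970.

\end{thebibliography}

\end{document}
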